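\documentclass[12pt,a4paper]{amsart}
\usepackage[centering,text={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\VV}{\mathbb V}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
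\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\begin{document}

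\title[Toroidal crossing spaces with Du Bois log singularities]{Deforming toroidal crossing spaces\\ with Du Bois log singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper toroidal crossing space with a transverse pluri-anticanonical divisor deforms to a space with canonical singularities whenever its log singular locus splits into Du Bois branches. This removes the simplicity hypothesis from the smoothing theorem of Felten, Filip and Ruddat in dimension three and for log structures of complete intersection type. It also admits non-toroidal log singularities in every dimension. The proof replaces the space by an Artin stack with a coherent log structure and tests obstructions against the cohomology of a constructible complex. Two examples show that neither the splitting nor the Du Bois condition can be omitted. In particular, a sch\"on log structure on a fourfold need not deform.
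\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=Y_1\cup Y_2$ be obtained by gluing two manifolds along a smooth divisor $D$. A one-parameter deformation of $X$ has local equations $xy=tf$, and the functions $f|_D$ form a section $s$ of the line bundle $\cT^1_X=\cE xt^1(\Omega_X,\cO_X)$ on $D$. We call $s$ the \emph{class} of the deformation. A smoothing theorem starts from $s$ and produces the family. The results of Friedman \cite{Fri} and Kawamata--Namikawa \cite{KN} concern sections without zeros. Felten, Filip and Ruddat \cite{FFR} allow a zero locus $Z$ that is smooth and transverse to all strata, and Bertini's theorem provides such a section when $\cT^1_X$ is globally generated. Without global generation, $Z$ may be singular for every choice of $s$. We show that Du Bois singularities of $Z$ cause no obstruction.

\begin{theorem}\label{thm-nc}
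Let $X$ be a proper normal crossing space such that $\omega_X^{-N}$ is generated by global sections for some $N\ge1$. Let $s\in\Gamma(X,\cT^1_X)$ be a section whose zero scheme $Z$ contains no stratum. Assume that, away from finitely many points, $Z$ pulls back to a Du Bois divisor on the normalization of every closed stratum in $X_\sing$.

Then $s$ is the class of a proper flat family $\cX\to\DD$ over a disk whose general fiber is normal with canonical singularities. If the pullback of $Z$ to the normalization of $X_\sing$ is smooth, then this family is a smoothing.
\end{theorem}

Global generation serves only to find a divisor $E\in|\omega_X^{-N}|$ in general position. The existence of such a divisor suffices, see Definition~\ref{def-DB}. In particular, \cite[Theorem~1.1]{FFR} holds with a pluri-anticanonical divisor in place of an anticanonical one and without projectivity. Theorem~\ref{thm-tc} below is the general result for toroidal crossing spaces.

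\begin{example}
The Du Bois condition holds if $Z$ and the triple locus together are log canonical on the normalization of $X_\sing$. For a threefold, it only asks that $Z$ be reduced there. Thus the local equations
$$xy=t(u^2-v^3)\qquad\text{and}\qquad xyz=t(x+y+z+u^2)$$
are both allowed, although neither total space is toroidal. In the second case $Z$ is tangent to the triple curve and the general fiber is smooth.
\end{example}

The closest earlier results are \cite[Theorems~1.1 and~1.7]{FFR} and those in Felten's monograph \cite{Fel}. Building on \cite{CLM}, the latter proves unobstructedness for toric local models once a compatible system of local deformations is given; see \cite{FP} for the log smooth case. Felten and Zach \cite{FZ} recently studied non-toroidal log singularities by computer. They verify the required Hodge theory for many degenerations of surfaces and find no new case in dimension three. For spaces with toric components, Gross and Siebert \cite{GS3} construct the deformation explicitly under a local rigidity condition. Normal crossing Fano varieties are treated in \cite{Tzi}.

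\subsection{Method of Proof}
The argument of \cite{FFR} rests on the local uniqueness of deformations and on Hodge--de Rham degeneration for reflexive log forms. Neither is available here, and we use neither.

The family $xy=tf$ is the quotient of
$$\xi_1\xi_2=t,\qquad \zeta_1\zeta_2=f$$
by an action of $\Gm$ with invariants $x=\xi_1\zeta_1$ and $y=\xi_2\zeta_2$. The quotient stack contains both small modifications of the total space. No choice between them has to be made, so the central fibers glue to a stack $\fX\to X$ whatever the monodromy is. The log structure generated by $\xi_1,\xi_2$ is coherent, and it makes $\fX$ a log complete intersection. We construct $\fX$ in \S\ref{sec-stack} as a variant of the constructions of Cox \cite{Cox} and Satriano \cite{Sat}.

We then deform $\fX$. By Serre duality, an obstruction is a linear form on a cohomology group of the log cotangent complex. It vanishes on every class that lifts to the deformation already built. In \S\ref{sec-hodge} and \S\ref{sec-obs} we show that all classes lift, because they come from the cohomology of $X$ and of a constructible complex $\Lambda$. The Du Bois condition enters at this point.

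The principle that topological classes annihilate obstructions is classical, see \cite{Man}. Its use for singular spaces follows Du Bois--Jarraud \cite{DJ} and Friedman--Laza \cite{FL}. We handle pluri-anticanonical divisors by a cyclic cover, as in \cite{San,Iac}.

\subsection{Toroidal Crossing Spaces and Factorizations}
A toroidal crossing space $X$ \cite{SS} carries a sheaf $\LS_X$ of log smooth structures over the standard log point \cite{GS1}. Locally, a section is a tuple of units $s_\omega$, one on each component of $X_\sing$. We call a generically defined section $s$ \emph{effective} if the $s_\omega$ extend to regular functions whose zero locus $Z$ contains no stratum. We set $U=X\setminus Z$. An effective section is \emph{sch\"on} if each $s_\omega$ cuts out a smooth divisor on every stratum where it has a zero. We call $s$ \emph{deformable} if $X$ has a formal flat deformation over $\CC[[t]]$ whose restriction to $U$ underlies a log smooth deformation of $(U,s)$.

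A \emph{factorization} writes $s_\omega=\prod_i f_i^{\ell_i(\omega)}$ locally and up to units. Here the $f_i$ are functions on $X$ and the $\ell_i(\omega)$ are the edge lengths of lattice polytopes $\Delta_i$. It is \emph{Du Bois} if, away from finitely many points, the $f_i$ cut out Du Bois divisors on the relevant closed strata. Precise definitions are in \S\ref{sec-fact}.

\begin{theorem}\label{thm-tc}
Let $X$ be a proper toroidal crossing space, and let $s$ be an effective section of $\LS_X$ with a Du Bois factorization. Assume that $\omega_X^{-N}\cong\cO_X(E)$ for some $N\ge1$ and some transverse divisor $E$. Then $s$ is deformable.

For every $k$ there is a proper flat family $\cX\to\DD$ that agrees with the formal deformation modulo $t^{k+1}$. For large $k$, its general fiber is normal with canonical Gorenstein singularities.
\end{theorem}

The section in \cite[Theorem~1.7]{FFR} has to be \emph{simple}: it is sch\"on, the $\Delta_i$ are elementary simplices, and the $f_i$ cross normally. Theorem~\ref{thm-tc} places no condition on the polytopes or on how the branches meet each other, and the branches may be singular.

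\begin{corollary}\label{cor-main}
Let $X$ be a proper toroidal crossing space with an effective section $s$. Then $s$ has a Du Bois factorization in each of the following cases. Hence Theorem~\ref{thm-tc} applies if there is a transverse $E\in|\omega_X^{-N}|$, for example if $\omega_X^{-1}$ is semiample.
\begin{enumerate}
\item $s$ is sch\"on and $\dim X\le3$.
\item $s$ is sch\"on and no two-face of its polytopes $\Delta_i$ is a non-trivial Minkowski sum of lattice polytopes. This includes all simple sections.
\item $s$ is of complete intersection type in the sense of \cite{Rud}.
\end{enumerate}
\end{corollary}

For simple sections, our formal deformation has the local models of \cite{FFR}, so we recover \cite[Theorem~1.7]{FFR}. Case (3) was treated there only for elementary simplices \cite[Example~1.8]{FFR}, because local uniqueness of deformations fails in general.

\subsection{Obstructed Sections}
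One would like every effective section, or at least every sch\"on one, to be deformable. This is false.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item There is a projective toroidal crossing fourfold with trivial dualizing sheaf and a sch\"on section that is not deformable.
\item There is a projective simple normal crossing threefold $X$ with $\omega_X^{-1}$ globally generated and a section $s$ of $\cT^1_X$ that is not the class of any deformation over $\CC[t]/(t^3)$. Its zero scheme contains no stratum and is non-reduced along a single rational curve.
\end{enumerate}
\end{theorem}

By (1), the factorization cannot be omitted from Theorem~\ref{thm-tc}, and the dimension bound in Corollary~\ref{cor-main}(1) is optimal. By (2), the finite exceptional set in the Du Bois condition cannot be replaced by a curve. Both statements concern the given section and do not exclude other deformations of the space. We do not determine which sections without a Du Bois factorization are deformable. Example (1) uses the two deformation components of the cone over a hexagon \cite{Alt}. A non-smoothable log structure that is not sch\"on appears in \cite[\S3.2]{CGR}.

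\begin{conventions}
We work with separated algebraic spaces of finite type over $\CC$. Sheaves and log structures are \'etale, but cohomology on a proper space is taken on its analytification. Derived categories carry their usual enhancement, so cones are functorial. A two-term complex sits in degrees $0$ and $1$ unless stated otherwise. We write $A_k=\CC[t]/(t^{k+1})$.
\end{conventions}

\section{Factorizations of Sections}\label{sec-fact}

Let $(X,\cP,\one)$ be a toroidal crossing space of dimension $n$ as in \cite[Definition~1.5]{FFR}. Its \emph{strata} are the connected components of the loci where $\cP$ is locally constant. For a closed point $x$, put $P=\cP_x$, $\bar P=P^\gp/\ZZ\one$ and
$$\sigma=\{\mu\in\Hom(P,\RR_{\ge0})\mid \mu(\one)=1\}.$$
This is a lattice polytope whose tangent lattice is dual to $\bar P$. We identify $\bar P$ with $P\setminus(\one+P)$, so the monomials $z^m$ with $m\in\bar P$ are a basis of the coordinate ring of $X_\sigma=\Spec\CC[P]/(z^\one)$.

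A \emph{chart} at $x$ is an affine \'etale neighborhood $V$ with an \'etale map $(z,y)\colon V\to X_\sigma\times\Af^r$ that is compatible with $\cP$ and sends $x$ to $0$. Each face $\tau\subset\sigma$ gives a closed stratum $V_\tau$, which we may assume irreducible. Vertices give the components of $V$, edges give its \emph{walls}, and $x\in V_\sigma$.

We recall \cite[Theorem~3.22]{GS1}, see also \cite[\S6]{FFR}. On an open subset of $V$, the sections of $\LS_X$ are the tuples of units $s_\omega$ on the walls $V_\omega$ such that
\begin{equation}\label{eq-GS}
\prod_{\omega\subset\tau}d_\omega\otimes s_\omega^{\epsilon_\tau(\omega)}\big|_{V_\tau}=1\qquad\text{for every two-face }\tau.
\end{equation}
Here $d_\omega$ is a primitive tangent vector of $\omega$ and the signs $\epsilon_\tau(\omega)$ orient $\partial\tau$. The chart itself gives the tuple $(1)$, and the quotient of two tuples is independent of the chart. At the generic point of $V_\omega$, the family $\Spec\CC[P]$ has an equation $ab=t^\kappa$, and $s_\omega$ is the log structure of the family $ab=s_\omega t^\kappa$.

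A \emph{summand} is a lattice polytope $\Delta$ in the tangent space of $\sigma$, taken up to translation, whose normal fan is refined by that of $\sigma$. Each face $\tau\subset\sigma$ determines a face $\Delta^\tau\subset\Delta$. Let $\ell(\omega)$ be the lattice length of $\Delta^\omega$. The functions $\ell$ that arise are the non-negative integral solutions of
\begin{equation}\label{eq-close}
\sum_{\omega\subset\tau}\epsilon_\tau(\omega)\ell(\omega)d_\omega=0\qquad\text{for every two-face }\tau.
\end{equation}

\begin{definition}\label{def-fact}
Let $s$ be effective. A \emph{local factorization} on a chart $V$ at $x$ consists of summands $\Delta_1,\dots,\Delta_q$ of positive dimension and functions $f_1,\dots,f_q$ on $V$ vanishing at $x$, such that
$$\dv(s_\omega)=\sum_i\ell_i(\omega)\dv(f_i|_{V_\omega})\qquad\text{for every edge }\omega.$$
A face $\tau$ is \emph{active} for $i$ if $\Delta_i^\tau$ is not a point. We then put $Z_{i,\tau}=V_\tau\cap\{f_i=0\}$ as a scheme. We require that $Z_{i,\omega}$ and $Z_{j,\omega}$ have no common component for $i\neq j$.

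Let $x'$ be a point in the open part of $V_\tau$. Each $i$ for which $\tau$ is active and $f_i(x')=0$ defines a \emph{branch} at $x'$. It consists of $\Delta_i^\tau$ and the germs of the $Z_{i,\omega}$ with $\omega\subset\tau$. A \emph{factorization} is a choice of local factorizations at all closed points that define the same branches on overlaps.
\end{definition}

Since $Z$ contains no stratum, $f_i$ is a non-zero divisor on every $V_\tau$.

\begin{definition}\label{def-DB}
A factorization is \emph{Du Bois} if all $Z_{i,\tau}$ are Du Bois outside the preimage of a finite set $\Sigma\subset X$. An effective Cartier divisor $E$, possibly empty, is \emph{transverse} if it misses $\Sigma$, meets all strata transversely, and cuts out a Du Bois divisor on every $Z_{i,\tau}$.
\end{definition}

By Bertini's theorem, a general member of a base point free linear system is transverse. So is a divisor along which $(X,Z)$ is locally a product, as required in \cite{FFR}. If $Z_{i,\omega}$ and the boundary of $V_\omega$ together are log canonical, then all $Z_{i,\tau}\subset Z_{i,\omega}$ are Du Bois, by adjunction and \cite{KK}.

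\begin{lemma}\label{lem-smooth-branches}
Suppose that every closed point has a local factorization in which the $f_i$ cut out pairwise distinct smooth divisors on $V_\sigma$. After shrinking the charts, these form a Du Bois factorization.
\end{lemma}
\begin{proof}
Any single $f_i$ can be taken as a coordinate $y_j$. So $Z_{i,\tau}$ is \'etale over a toric variety, hence normal and Du Bois, and we may assume it irreducible. For $i\ne j$, the divisors $Z_{i,\tau}$ and $Z_{j,\tau}$ differ on $V_\sigma$, so they have no common component.

Let $x'$ lie in the open part of $V_\tau$. The germs of the $Z_{i,\omega}$ at $x'$ are the components of $\dv(s_\omega)$, with multiplicities $\ell_i(\omega)$. Two of them belong to the same branch exactly when they meet $V_\tau$ in the same germ. Thus the branches depend only on $s$.
\end{proof}

Let $s$ be sch\"on. Sort the edges with $s_\omega(x)=0$ into classes $\Omega_1,\dots,\Omega_q$ according to the germ of the smooth divisor that $s_\omega$ cuts out on $V_\sigma$. Take the order of vanishing of \eqref{eq-GS} along the $i$th divisor. This shows that the indicator function of $\Omega_i$ solves \eqref{eq-close}, so it defines a summand $\Delta_i$. These are the polytopes in Corollary~\ref{cor-main}(2).

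\begin{proof}[Proof of Corollary~\ref{cor-main}]
In case (3), the local models of \cite[Proposition~2.8]{Rud} give local factorizations in which the $f_i$ are distinct coordinates, so Lemma~\ref{lem-smooth-branches} applies.

Now let $s$ be sch\"on. We claim that the germ of $\dv(s_\omega)\cap V_\tau$ is the same for all $\omega\in\Omega_i$ contained in a face $\tau$. If $n\le3$ and $x\in Z$, then $\dim\sigma\le2$. The only face with two edges is then $\sigma$, and the claim holds by definition.

In case (2), sort these edges according to their germ on $V_\tau$, which is irreducible. As above, this writes $\Delta_i^\tau$ as a Minkowski sum of lattice polytopes. Each edge of $\Delta_i^\tau$ has length one, so it comes from exactly one summand. The graph of a polytope and the graphs of its vertex figures are connected. So if there are two summands, some two-face contains edges from different summands. That face decomposes, contrary to the assumption.

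We now construct $f_i$ on the active strata in order of increasing dimension. A local equation of $\dv(s_\omega)\cap V_\tau$ can be rescaled by a unit so that it extends the function already built on the boundary of $V_\tau$. The resulting functions glue on the union of the active walls and extend to $V$. Lemma~\ref{lem-smooth-branches} applies again.
\end{proof}

\section{The Cox Stack of a Factorization}\label{sec-stack}

From here to the end of \S\ref{sec-obs}, we fix a proper $X$, a Du Bois factorization of $s$ and a transverse divisor $E$. No assumption on $\omega_X$ is made before Theorem~\ref{thm-unob}.

\subsection{Local Models}
Fix a local factorization on a chart $V$ at $x$. By \eqref{eq-close}, the units $s_\omega/\prod_if_i^{\ell_i(\omega)}$ satisfy \eqref{eq-GS}, so they define a log smooth structure on $V$. After passing to a chart of this log structure, we have
\begin{equation}\label{eq-normal}
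s_\omega=\prod_if_i^{\ell_i(\omega)}\big|_{V_\omega}.
\end{equation}
If $x\in E$, we take $y_1$ to be an equation of $E$. Otherwise we assume that $V$ misses $E$.

We write $v\in\Delta_i$ when $v$ is a vertex of $\Delta_i$, and we regard vertices of different polytopes as distinct. Put $\psi_v(m)=\langle m,v\rangle-\min_{\Delta_i}m$ for $m\in\bar P$. Let $C$ be the lattice generated by symbols $e_v$ with the relations $\sum_{v\in\Delta_i}e_v=0$, and let $G=\Hom(C,\Gm)$. Write $\xi^m$ for the monomials of $\CC[P]$, and grade the polynomial ring $R=\CC[P][\zeta_v]$ by
$$\deg\zeta_v=e_v,\qquad \deg\xi^m=-\sum_v\psi_v(m)e_v .$$
The last expression is additive in $m$ because of the relations in $C$. The elements $t=\xi^\one$ and $u_i=\prod_{v\in\Delta_i}\zeta_v$ have degree zero. The ring $R_0$ is free over $\CC[t,u_1,\dots,u_q]$ with basis
$$z^m=\xi^m\prod_v\zeta_v^{\psi_v(m)},\qquad m\in\bar P.$$
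Thus $M=\Spec R_0$ is the Gorenstein toric variety of the Cayley polytope of $\sigma,\Delta_1,\dots,\Delta_q$, the local model of \cite[\S2]{GS2}. Its divisor $t=0$ is $X_\sigma\times\Af^q$. Put
$$\tilde Y=(V\times\Af^q)\times_M\Spec R,\qquad Y=\{u_1=f_1,\dots,u_q=f_q\}\subset\tilde Y .$$
Then $\cO_Y=\bigoplus_{\chi\in C}\cA_\chi$ with $\cA_0=\cO_V$. The $\xi^m$ define a log structure on $[Y/G]$ over the standard log point. For $v\in\Delta_i$, let $V^v$ be the union of the components $V_w$ with $\Delta_i^w=\{v\}$.

\begin{lemma}\label{lem-local}
After shrinking $V$, the following hold.
\begin{enumerate}
\item The $u_i-f_i$ form a regular sequence on $\tilde Y$, and every $\zeta_v$ is a non-zero divisor on $Y$.
\item For $v\in\Delta_i$, the ideal $I_v=\zeta_v\cA_{-e_v}$ defines $V^v\cap\{f_i=0\}$. The modules $\cA_{\pm e_v}$ are maximal Cohen--Macaulay, and $\cA_{e_v}=R\cH om(\cA_{-e_v},\cO_V)$.
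\item Near any $x'\in V$, the log stack $[Y/G]$ agrees with the one built from the branches at $x'$. Over $U$, the map $[Y/G]\to V$ is an isomorphism and the log structure is $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\xi\colon\tilde Y\to X_\sigma$ is smooth. On its fiber over $0$, the equations read $\prod_{v\in\Delta_i}\zeta_v=f_i|_{V_\sigma}$. They form a regular sequence, even after adding one $\zeta_v$, since $f_i|_{V_\sigma}\ne0$. By the local criterion of flatness, (1) holds near the fixed point $\xi=\zeta=0$ over $x$. The locus where (1) fails is closed and $G$-invariant, so its image in $V$ is closed and misses $x$.

(2) The ideal $\zeta_vR_{-e_v}$ is generated by $u_i$ and the $z^m$ with $\psi_v(m)>0$. This gives the first claim. The ideal defines a toric prime divisor $M_v\subset M$, and $R_{\pm e_v}=\cO_M(\pm M_v)$. Since $M$ is Gorenstein and $M_v$ is Cohen--Macaulay, these two modules are maximal Cohen--Macaulay and dual to each other. Both properties are preserved by smooth pullback and by reduction modulo the regular sequence $t,u_1-f_1,\dots,u_q-f_q$.

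(3) Let $x'$ lie in the open part of $V_\tau$. For $m$ in the normal cone of $\tau$, the function $z^m$ is a unit near $x'$. Hence $\xi^m$ is a unit, and so is every $\zeta_v$ with $v\notin\Delta_i^\tau$. The locus where these $\zeta_v$ equal $1$ is a slice for the action of $G$. Passing to it replaces $\sigma,\Delta_i$ by $\tau,\Delta_i^\tau$.

If $\Delta_i^\tau$ is a point, the equation $u_i=f_i$ eliminates its only variable. If $f_i(x')\ne0$, all its variables are units. We then set all but one of them equal to $1$ and eliminate the last, which rescales the chart by units. Only the branches at $x'$ remain, and there are none if $x'\in U$. Finally, the equation of $M$ along $V_\omega$ is $ab=t^\kappa\prod_iu_i^{\ell_i(\omega)}$, so the log structure is $s$ by \eqref{eq-normal}.
\end{proof}

\begin{proposition}\label{prop-glue}
The stacks $[Y/G]$ glue to an Artin stack $p\colon\fX\to X$ with a fine saturated log structure $\cM$ and a map $\cP\to p_*\overline\cM$.
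\end{proposition}
\begin{proof}
Let $V$ be the strict henselization at a closed point of an overlap, and let $j\colon U\to V$ be the log smooth locus. By Lemma~\ref{lem-local}(3), we have two presentations $[Y/G]$ and $[Y'/G]$ with the same branches, given by functions $f_i$ and $f_i'$. Distinct branches have no common component, so they are matched uniquely. This identifies the two groups $C$. Restriction to the fixed point shows that $C$ is the Picard group of either stack.

We show that there is a unique isomorphism of log stacks that is the identity over $U$ and on $C$. It spreads out to an \'etale neighborhood, and uniqueness gives the cocycle condition.

The sheaf $\cA_\chi|_U$ is a line bundle $\cL_\chi$. Since $\prod f_i=\prod\zeta_v$ is a non-zero divisor on $Y$, we have $\cA_\chi\subset j_*\cL_\chi$. Equality holds for $\chi=e_v$ by Lemma~\ref{lem-local}(2). Let $V^*$ be the union of the walls that are active for $i$. The $V^v$ with $v\in\Delta_i$ meet each other only inside $V^*$. We have $\cL_{e_v}=\cO_U(D_v)$, where $D_v$ is $\dv(f_i)$ on $V^v\setminus V^*$ and zero elsewhere.

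The quotients $f_i'/f_i$ are units on the active walls and agree on their intersections. Hence $f_i'=\lambda f_i+g$ with $\lambda$ a unit and $g|_{V^*}=0$. Let $h_v$ be the rational function that equals $f_i'/(\lambda f_i)$ on $V^v$ and $1$ on the other components. The function that equals $g$ on $V^v$ and $0$ elsewhere is regular, so $h_v$ is a unit near $U\cap V^*$. It follows that $D_v'=D_v+\dv(h_v)$.

So $\cL_{e_v}\cong\cL'_{e_v}$. After rescaling by units, these isomorphisms respect the relations of $C$ and identify the algebras $\bigoplus j_*\cL_\chi$ and $\bigoplus j_*\cL'_\chi$. The subalgebra $\cO_Y$ is generated by the $j_*\cL_{e_v}$ and the $\xi^m$. Over $U$, the pair $(\cL_{\deg\xi^m},\xi^m)$ is the line bundle with section that the log structure $s$ attaches to $m$. The same holds for $Y'$. Units on $U$ extend to $V$, so $\xi'^m=\lambda_m\xi^m$ for a homomorphism $m\mapsto\lambda_m$ from $\bar P$ to $\cO^\times(V)$. Therefore $\cO_Y=\cO_{Y'}$, compatibly with the log structures.

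An automorphism of $[Y/G]$ over $V$ that fixes $C$ comes from a graded automorphism of $\cO_Y$. It multiplies each $\cL_\chi$ by a unit, so it is given by an element of $G(U)=G(V)$. It is thus $2$-isomorphic to the identity. The $2$-isomorphism and the identification of log structures are unique because $p^{-1}(U)$ is schematically dense.
\end{proof}

The map $p$ is a good moduli space \cite{Alp}. In particular, $p_*$ is exact on quasi-coherent sheaves.

\subsection{Deformations}
Let $\cS$ be the open substack of Olsson's stack $\cL og_{\Af^1}$ \cite{Ols1} that is covered by the \'etale charts $[\Spec\CC[P]/\Hom(\bar P,\Gm)]$. It is flat over $\Af^1=\Spec\CC[t]$. Put
$$\Theta=[\Af^1/\Gm],\qquad\cB=\cS\times\Theta,\qquad \cB_k=\cB\otimes_{\CC[t]}A_k.$$
The log structure and the divisor $E$ define a map $\fX\to\cB_0$. A \emph{deformation of order $k$} is a stack $\fX_k\to\cB_k$ that is flat over $A_k$ and restricts to this map. Its good moduli space $X_k$ is flat over $A_k$ and carries a relative Cartier divisor $E_k$ extending $E$. Over $U$, it is a log smooth deformation of $(U,s)$.

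\begin{lemma}\label{lem-equations}
\'Etale locally, $X_k$ is defined in $(M\times\Af^r)\otimes_{\CC[t]}A_k$ by equations $u_i=F_i$, where $F_i$ lifts $f_i$. The stack $\fX_k$ is defined by the same equations in $([\Spec R/G]\times\Af^r)\otimes_{\CC[t]}A_k$.
\end{lemma}
\begin{proof}
The stack $[\tilde Y/G]$ is smooth over $\cB_0$ and has an evident smooth lift to $\cB_k$. Its cotangent complex consists of vector bundles in degrees $0$ and $1$. Since $[Y/G]$ is cohomologically affine, the closed immersion into $[\tilde Y/G]$ extends to $\fX_k$. By flatness, its ideal is generated by invariant lifts of the $u_i-f_i$.
\end{proof}

Let $L=L_{\fX/\cB_0}$ and $\WW=Rp_*L$. On a chart, let $\cE$ be the direct sum of $\cO_V\otimes\bar P$ and the free module on the $dy_j$. If $x\in E$, we replace $dy_1$ by $\dlog y_1$. We read $m\in\bar P$ as $\dlog\xi^m$. By Lemma~\ref{lem-local}(1), $L$ is a perfect complex in degrees $-1,0,1$, and its invariant part is
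\begin{equation}\label{eq-W}
\WW=\Big[\,\cO_V^q\xrightarrow{\ a\ }\cE\oplus\bigoplus_vI_v\dlog\zeta_v\xrightarrow{\ b\ }\cO_V\otimes C\,\Big].
\end{equation}
The map $a$ sends the $i$th basis vector to $du_i-df_i$. The map $b$ sends $\dlog\xi^m$ and $\dlog\zeta_v$ to the degrees of $\xi^m$ and $\zeta_v$, and it kills the forms in the $y_j$.

\begin{lemma}\label{lem-dual}
Pushing forward induces $\Ext^2_\fX(L,\cO_\fX)\cong\Ext^2_X(\WW,\cO_X)$. This space is dual to $H^{n-2}(X,\WW\otimes\omega_X)$.
\end{lemma}
\begin{proof}
Locally, the terms of $L$ are sums of trivial bundles and of the line bundles $\cO_Y\,d\zeta_v$. By Lemma~\ref{lem-local}(2), the map $Rp_*(L^\vee)\to R\cH om(\WW,\cO_X)$ is an isomorphism. The second claim is Serre duality.
\end{proof}

\section{Hodge Theory of the Cotangent Complex}\label{sec-hodge}

\subsection{Constructible Sheaves}
Let $\cF$ be a bounded complex of constructible \'etale sheaves of $\QQ$-vector spaces on $X$; integral complexes are tensored with $\QQ$. Then $\cF$ lifts to a complex $\cF^H$ of mixed Hodge modules \cite{Sai1}, namely the Hodge realization of its motive \cite{Tub1}. See \cite{Tub2} for algebraic spaces. The lift is an exact functor that commutes with pullback, extension by zero and finite pushforward.

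Put $\DB^0(\cF)=\Gr^0_F\mathrm{DR}(\cF^H)$. If $\cF=g_*\QQ_{X'}$ with $g$ finite, then the filtered de Rham complex of $\cF^H$ is the pushforward of the Du Bois complex of $X'$ \cite{Sai2}. Every constructible sheaf has a right resolution by sheaves of this form. Hence there is a natural map $\cF\to\DB^0(\cF)$ on the analytification, and Du Bois' theorem \cite{DB} gives
\begin{equation}\label{eq-DB0}
H^i(X,\cF)_\CC/F^1\cong H^i(X,\DB^0(\cF)).
\end{equation}
For a mixed Hodge structure $H$, let $I^pH=\bigoplus_{p'}I^{p,p'}$ be given by Deligne's splitting. This subspace is functorial and maps isomorphically to $\Gr_F^pH$.

\begin{lemma}\label{lem-kummer}
Let $c\colon\cF\to(\cO_X^\times\otimes\QQ)[1]$ be a morphism in the \'etale derived category. The map $\cF\to\QQ(1)[2]$ obtained from $c$ and the exponential sequence lifts to mixed Hodge modules.
\end{lemma}
\begin{proof}
Since $\cF$ is compact, $c$ factors through $\cG[1]$ for a constructible subsheaf $\cG\subset\cO_X^\times\otimes\QQ$. Choose a presentation $\cG_1\to\cG_0\to\cG\to0$ by finite sums of sheaves $g_!\QQ$ with $g$ \'etale. On each summand, the map to $\cO_X^\times\otimes\QQ$ is a rational multiple of a unit. The pullback of the exponential sequence underlies the Kummer variation of this unit, which is an extension of $\QQ^H$ by $\QQ^H(1)$.

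These extensions are functorial and additive in the unit. They have no automorphisms, since $\Hom(\QQ^H,\QQ^H(1))=0$. So the resulting extension of $\cG_0^H$ splits canonically over $\cG_1^H$ and descends to $\cG^H$. This lifts the map $\cG\to\QQ(1)[1]$.
\end{proof}

\subsection{Local Computations}
Fix a chart, and let $\cF$ be a constructible sheaf on $V$ that is pulled back from the finite space of orbits of $X_\sigma$. It is given by stalks $\cF_\tau$ and generization maps. Let $\tau(m)$ be the face of $\sigma$ on which $m$ is minimal. We write $\cF^c$ for the pullback to $V$ of the module $\bigoplus_m z^m\cF_{\tau(m)}\otimes\CC$ on $X_\sigma$. This functor is exact and takes $\QQ_{V_\tau}$ to $\cO_{V_\tau}$.

Over $\QQ$, the sheaf $\cF$ has a finite right resolution by sums of sheaves $\QQ_{V_\tau}$ with $V_\tau$ in the support of $\cF$. Toric varieties are Du Bois, so $\cF^c=\DB^0(\cF)$. The resolution also shows that every $f_i$ is a non-zero divisor on $\cF^c$. We apply this to
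$$\bar\cP=\cP^\gp/\ZZ\one\qquad\text{and}\qquad\cG_i=\coker\Big(\ZZ_V\to\bigoplus_{v\in\Delta_i}\ZZ_{V^v}\Big).$$
By Lemma~\ref{lem-local}(3), the sheaf $\cC=R^1p_*\cO_\fX^\times$ is $\bigoplus_i\cG_i|_{\{f_i=0\}}$ on $V$. It is constructible and supported on $Z$. We set $\cC^c=\bigoplus_i\cG_i^c/f_i\cG_i^c$. Lemma~\ref{lem-local}(2) gives exact sequences
\begin{equation}\label{eq-C}
0\to\cO_V/(f_i)\to\bigoplus_{v\in\Delta_i}\cO_V/I_v\to\cG^c_i/f_i\cG^c_i\to0,
\end{equation}
whose first two terms have depth at least $n-1$. So $\cC^c$ has depth at least $n-2$ at closed points.

Let $\DB^1$ be the degree one part of the Du Bois complex of $X$, with log poles along $E$. For a toric variety, this is Danilov's sheaf of forms \cite[V.4]{GNPP}. Resolving $\QQ_V$ by the $\QQ_{V_\tau}$, we find that $\DB^1$ is a sheaf and that
$$\DB^1=\ker(\cE\to\bar\cP^c).$$
It is generated by the forms in the $y_j$ and by the $z^m\otimes m'$ with $m'$ in the smallest cone containing $m$.

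\begin{lemma}\label{lem-cone}
We have $\WW\in D^{\ge0}$. There is a unique map $\DB^1\to\WW$ that is the identity on the smooth locus of $X$. On a chart, its cone is $\cR=[\bar\cP^c\to\cC^c]$.
\end{lemma}
\begin{proof}
On a chart, fix the forms in the $y_j$ and send
$$z^m\otimes m'\mapsto z^m\Big(m'+\sum_v\psi_v(m')\dlog\zeta_v\Big).$$
If $\psi_v(m')>0$, then $\psi_v(m)>0$ and $z^m\in I_v$. So this embeds $\DB^1$ in $\ker b$, and the image contains the $df_i$. The quotient of the middle term of \eqref{eq-W} by $\DB^1$ is an extension of $\bar\cP^c$ by $\bigoplus I_v$. In this quotient, $a$ sends the $i$th basis vector to $(f_i)_{v\in\Delta_i}$.

Thus $a$ is injective. By \eqref{eq-C}, the map $b$ embeds $(\bigoplus I_v)/a(\cO_V^q)$ in $\cO_V\otimes C$ with cokernel $\cC^c$. This computes the cone. It also shows that $\cH^0(\WW)$ has no sections supported on $Z$. Since $\WW$ is locally free on $U$, the local maps are determined on the smooth locus, so they glue.
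\end{proof}

\subsection{Logarithmic Derivatives}
Let $\fX_k$ be a deformation of order $k$. The sequence
$$0\to\cO_{\fX_k}^\times\to\cM^\gp/t^\ZZ\to\overline\cM{}^\gp/\ZZ\one\to0$$
gives a map $\bar\cP\to(\tau_{\le1}Rp_*\cO_{\fX_k}^\times)[1]$. Let $\cQ_k$ be its fiber. Then $\cQ_k$ maps to $Rp_*(\cM^\gp/t^\ZZ)$, and there is a triangle
$$\cO_{X_k}^\times\to\cQ_k\to\Lambda\xrightarrow{\ c_k\ }\cO_{X_k}^\times[1],\qquad\Lambda=[\bar\cP\to\cC].$$
The constructible complex $\Lambda$ does not depend on $\fX_k$. Put
$$\LL_k=Rp_*L_{\fX_k/\cB}\in D^{\ge-1},\qquad K_k=\tau_{\ge-1}L_{X_k/\Af^1\times\Theta}.$$
These complexes are taken relative to $\cB$ and $\Af^1$, not to $\cB_k$ and $A_k$.

There is a functorial map $\dlog\colon\cM^\gp/t^\ZZ\to L_{\fX_k/\cS}$. For schemes, it is part of Gabber's construction of the log cotangent complex, which agrees with Olsson's for integral morphisms \cite[\S8]{Ols2}. It passes to stacks by smooth descent. Let $\cR_k$ be the cone of $K_k\to\LL_k$. We obtain maps of triangles
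\begin{equation}\label{eq-diagram}
\begin{CD}
\cO_{X_k}^\times@>>>\cQ_k@>>>\Lambda\\
@V\dlog VV@V\dlog VV@VVV\\
K_k@>>>\LL_k@>>>\cR_k\\
@VVV@VVV@VVV\\
\DB^1@>>>\WW@>>>\cR.
\end{CD}
\end{equation}
The lower left square commutes, with a unique homotopy, because $K_k\in D^{\le0}$, $\WW\in D^{\ge0}$, and it commutes on the smooth locus.

The composite $\Lambda\to\cR$ is the same as for $k=0$. On a chart, it is the termwise natural map
\begin{equation}\label{eq-termwise}
[\bar\cP\to\cC]\to[\bar\cP^c\to\cC^c].
\end{equation}
To see this, represent $\cQ_0$ by the degree map from the homogeneous sections of $\cM_Y^\gp/t^\ZZ$ to the constant sheaf $C$. Then $\dlog$ sends $\xi^m$ to $m\in\cE$ and $\chi\in C$ to $1\otimes\chi$ in \eqref{eq-W}.

Let $\iota\colon X\setminus E\to X$ be the inclusion and put $\Lambda_!=\iota_!\iota^*\Lambda$. Then $\Lambda\to\cR$ induces a map $\Lambda_!\to\cR(-E)$.

\begin{proposition}\label{prop-R}
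The map $I^0H^{n-2}(X,\Lambda_!)\to H^{n-2}(X,\cR(-E))$ is bijective.
\end{proposition}
\begin{proof}
We work on the analytification. We first factor $\Lambda\to\DB^0(\Lambda)$ through a map $\phi\colon\cR\to\DB^0(\Lambda)$.

On a chart, resolve $\cG_i$ by sheaves $\QQ_{V_\tau}$ with $\tau$ active. Restricting to $\{f_i=0\}$ resolves $\cC$ by the $\QQ_{Z_{i,\tau}}$ and $\cC^c$ by the $\cO_{Z_{i,\tau}}$. We obtain a map $\cC^c\to\DB^0(\cC)$, which is an isomorphism outside $\Sigma$. Together with $\bar\cP^c=\DB^0(\bar\cP)$, it gives $\phi$ locally.

Let $\cK$ be the cone of $\Lambda\otimes\cO_X\to\cR$. The $\cO_X$-linear extension of \eqref{eq-termwise} is termwise surjective. So $\cK\in D^{\le0}$ and $\cH^0(\cK)$ is supported on $Z$. On the other hand, $\DB^0(\Lambda)\in D^{\ge0}$, and its $\cH^0$ lies in $\bar\cP^c$, which has no sections supported on $Z$. Hence $\cE xt^i(\cK,\DB^0(\Lambda))=0$ for $i\le0$. The factorization $\phi$ is therefore locally unique, and the obstruction to its existence is a global section of $\cE xt^1(\cK,\DB^0(\Lambda))$. It vanishes locally, so $\phi$ exists globally.

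The divisor $E$ cuts out Du Bois divisors on all $V_\tau$ and $Z_{i,\tau}$. The resolutions above thus give $\DB^0(\Lambda|_E)=\DB^0(\Lambda)\otimes^L\cO_E$, and hence $\DB^0(\Lambda_!)=\DB^0(\Lambda)(-E)$. By \eqref{eq-DB0}, the composite
$$I^0H^{n-2}(\Lambda_!)\to H^{n-2}(\cR(-E))\xrightarrow{\ \phi\ }H^{n-2}(\DB^0(\Lambda_!))$$
is bijective. It remains to see that the second map is injective.

The fiber $\cF$ of $\phi$ is supported on $\Sigma$, which misses $E$. So the kernel of the second map is the image of $\bigoplus_{x\in\Sigma}H^{n-2}_x(\cF)$. Near $x$, the map $\cF\to\cR$ factors through $\cC^c[-1]$. Finally, $H^{n-2}_x(\cC^c[-1])=H^{n-3}_x(\cC^c)=0$ because $\cC^c$ has depth at least $n-2$.
\end{proof}

\section{Vanishing of the Obstructions}\label{sec-obs}

\begin{theorem}\label{thm-lift}
For every deformation $\fX_k$, the map
$$H^{n-2}(X,\LL_k(-E_k))\to H^{n-2}(X,\WW(-E))$$
is surjective.
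\end{theorem}
\begin{proof}
Write $H^i_c=H^i(X,\iota_!\CC)$. The complex $\cD=[\cO_X(-E)\to\DB^1(-E)]$ consists of the first two terms of the Du Bois complex of the pair $(X,E)$. So
\begin{gather*}
H^i(\cD)=H^i_c/F^2,\qquad H^i(\cO_X(-E))=\Gr^0_FH^i_c,\\
H^{i-1}(\DB^1(-E))=\Gr^1_FH^i_c .
\end{gather*}

Embed $X_k$ locally, with ideal $J$, in a space $T$ that is smooth over $\Af^1\times\Theta$. Then, in degrees $-1$ and $0$,
$$\cO_{X_k}\simeq[J/J^2\to\cO_T/J^2],\qquad K_k\simeq[J/J^2\to\Omega^1_{T/\Af^1}(\log E)|_{X_k}].$$
The exterior derivative gives a $\CC[t]$-linear map $d\colon\cO_{X_k}(-E_k)\to K_k(-E_k)$. It is globalized, as usual, by taking products of embeddings. It is a differential operator, so it extends to the analytification, where $\dlog\circ\exp=d$. Its fiber $\cD_k$ receives a map from the sheaf $\iota_!\CC[t]$, and it maps to $\cD$.

\emph{Step 1. The map $H^i_c\otimes\CC[t]\to H^i(\cO_{X_k}(-E_k))$ is surjective for all $i$. A class that vanishes on $X$ comes from $H^i_c\otimes t\,\CC[t]$.} For $k=0$ this was noted above. The general case follows by induction from
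$$0\to\cO_{X_{k-1}}(-E_{k-1})\xrightarrow{\ t\ }\cO_{X_k}(-E_k)\to\cO_X(-E)\to0.$$
In particular, $d$ is zero on $H^i(\cO_{X_k}(-E_k))$.

\emph{Step 2. The map $H^{n-2}(K_k(-E_k))\to H^{n-2}(\DB^1(-E))$ is surjective.} Represent a class in the target by $\alpha\in F^1H^{n-1}_c$. By Step~1, there is $\alpha'\in H_c^{n-1}\otimes t\,\CC[t]$ such that $\alpha-\alpha'$ vanishes in $H^{n-1}(\cO_{X_k}(-E_k))$. So its image in $H^{n-1}(\cD_k)$ comes from $H^{n-2}(K_k(-E_k))$. This is the required lift, because $H^{n-2}(\DB^1(-E))$ injects into $H^{n-1}(\cD)$.

\emph{Step 3.} Let $\delta\colon H^{n-2}(\Lambda_!)\to H^n(\iota_!\ZZ(1))$ be induced by $c_k$ and the exponential sequence. It does not depend on $k$, and it is a morphism of mixed Hodge structures by Lemma~\ref{lem-kummer}. \emph{We claim that}
$$\dlog\circ c_k\colon H^{n-2}(\Lambda_!)_\CC\to H^{n-1}(K_k(-E_k))$$
\emph{vanishes on $\ker\delta$.} The kernel is spanned by integral classes $\beta$ with $\delta\beta=0$. For such a class, $c_k(\beta)=\exp(\gamma)$ with $\gamma\in H^{n-1}(\iota_!\iota^*\cO_{X_k})$. Then $\dlog c_k(\beta)=d\gamma$, which is zero by Step~1.

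\emph{Step 4.} In \eqref{eq-diagram}, apply $\iota_!\iota^*$ to the first row and twist the other two by $-E_k$. Let $w\in H^{n-2}(\WW(-E))$. By Proposition~\ref{prop-R}, its image in $H^{n-2}(\cR(-E))$ comes from some $\beta\in I^0H^{n-2}(\Lambda_!)$. By exactness of the last row, $\dlog c_0(\beta)$ vanishes in $H^{n-1}(\DB^1(-E))=\Gr_F^1H^n_c$.

Up to a non-zero constant, $\dlog c_0(\beta)$ is the image of $\delta\beta$ in $\Gr^1_FH^n_c$. Since $\delta\beta\in I^1H^n_c$, we conclude that $\delta\beta=0$. By Step~3, the image of $\beta$ in $H^{n-2}(\cR_k(-E_k))$ lifts to a class $w_k\in H^{n-2}(\LL_k(-E_k))$. The difference between $w$ and the image of $w_k$ comes from $H^{n-2}(\DB^1(-E))$, so it lifts by Step~2.
\end{proof}

\begin{theorem}\label{thm-unob}
If $\omega_X^{-N}\cong\cO_X(E)$, then every deformation of order $k$ extends to order $k+1$.
\end{theorem}
\begin{proof}
The sheaf of units of $X_k$ that are trivial on $X$ is uniquely divisible. So $\omega_X$ extends to a line bundle $\cN$ on $X_k$ with $\cN^N\cong\cO_{X_k}(-E_k)$. We first show that
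\begin{equation}\label{eq-surj}
H^{n-2}(\LL_k\otimes\cN)\to H^{n-2}(\WW\otimes\omega_X)\quad\text{is surjective.}
\end{equation}

Let $\pi\colon X_k'\to X_k$ be the cyclic cover defined by $\cN$, and let $E_k'$ be the divisor with $NE_k'=\pi^*E_k$. The central fiber $X'$ is a toroidal crossing space, to which the factorization pulls back. Away from $E'$, each $Z'_{i,\tau}$ is \'etale over $Z_{i,\tau}$. It contains the Du Bois Cartier divisor $E'\cap Z'_{i,\tau}\cong E\cap Z_{i,\tau}$, so it is Du Bois near $E'$ by \cite{KS}. Thus the factorization on $X'$ is Du Bois and $E'$ is transverse.

The stack $\fX_k'=\fX_k\times_{X_k}X_k'$ is a deformation of the stack of $X'$. It is \'etale over the base change of $\fX_k$ along the flat $N$th power map $\Theta\to\Theta$. Hence $\LL_k'=\pi^*\LL_k$ and $\WW'=\pi^*\WW$. We have $\pi_*\cO(-E_k')=\bigoplus_{i=1}^N\cN^i$. So \eqref{eq-surj} is a direct summand of the map in Theorem~\ref{thm-lift} for $X'$, and it is surjective.

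Since $t^{k+1}$ is a non-zero divisor on $\cB$, the transitivity triangle for $\fX_k\to\cB_k\to\cB$ reads
$$L_{\fX_k/\cB}\to L_{\fX_k/\cB_k}\to\cO_{\fX_k}[2].$$
Restricting the second arrow to $\fX$ gives a class $o\in\Ext^2(L,\cO_\fX)$. This is the obstruction to extending $\fX_k$; see \cite[III.2]{Ill} for schemes and \cite[Theorem~8.8]{Pri} for Artin stacks. Indeed, if $o=0$, then the map $\cO_{\fX_k}[1]\to\cO_\fX[1]$ extends to $L_{\fX_k/\cB}$. The corresponding square-zero extension of $\fX_k$ over $\cB$ is flat over $A_{k+1}$.

By construction, the composite $L_{\fX_k/\cB}\to L\xrightarrow{o}\cO_\fX[2]$ is zero. Push it forward and tensor with $\cN$. We find that the map
$$H^{n-2}(\WW\otimes\omega_X)\to H^n(\omega_X)$$
induced by $o$ vanishes on the image of \eqref{eq-surj}. So it is zero, and $o=0$ by Lemma~\ref{lem-dual}.
\end{proof}

\section{From Formal to Analytic Families}

\begin{proof}[Proof of Theorem~\ref{thm-tc}]
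Theorem~\ref{thm-unob} gives a compatible system of deformations $\fX_k$. Their good moduli spaces form a formal deformation of $X$ that is log smooth over $U$, so $s$ is deformable. By \cite[Theorem~B.1]{RS}, a proper flat formal family can be approximated to any given order by a proper flat analytic family $\cX\to\DD$.

Choose a point outside $Z$ in each stratum. Near these points, the formal family is smooth over $\Spec\CC[P]$ with $t=z^\one$. So the ideal of its relative singular locus contains a power of $t$. If the order of approximation is large, the same holds for $\cX$ by Nakayama's lemma. Consequently, a component of $\cX_\sing$ that dominates $\DD$ contains no stratum of $X$.

The space $\cX$ is Gorenstein. A divisor in $\cX_\sing$ would dominate $\DD$ and contain a wall, so $\cX$ is normal. The normalization of $X$ with its conductor is toroidal. By inversion of adjunction \cite[Theorem~1.1]{Fuj1}, the pair $(\cX,X)$ is log canonical near $X$.

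Every log canonical center inside $X$ is a closed stratum. Otherwise, near a general point, the center would lie in a divisor $\{y_1=0\}$ transverse to the strata. By inversion of adjunction, the pair would stay log canonical after adding a lift of this divisor, which is impossible.

Suppose that a log canonical center dominates $\DD$. Its intersection with $X$ is a union of log canonical centers \cite[Theorem~7.1]{Fuj2}, so it contains a stratum. We have just excluded this. After shrinking $\DD$, the space $\cX\setminus X$ is therefore log terminal. The general fiber is normal, log terminal and Gorenstein, hence canonical.
\end{proof}

If the $f_i$ are distinct coordinates $y_j$, the equations in Lemma~\ref{lem-equations} can be solved for these coordinates. Then $X_k$ has the toric local model $M\times\Af^{r-q}$. For simple sections, these are the deformations constructed in \cite{FFR}.

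\begin{proof}[Proof of Theorem~\ref{thm-nc}]
Here $\sigma$ is a standard simplex and $\LS_X$ is the sheaf of generators of $\cT^1_X$ \cite[Theorem~5.5]{FFR}. Let $f$ be a local lift of $s$ to a function on $X$. The pairs $(\sigma,f)$ form a Du Bois factorization with one branch, and $M$ is given by $z_1\cdots z_l=tu$. A general $E\in|\omega_X^{-N}|$ is transverse. Theorem~\ref{thm-tc} gives the family, and its class is $s$.

Now let $Z$ be smooth on each wall. Locally, $\cX$ is given by $z_1\cdots z_l=tF(z,y,t)$, where $F$ lifts $s$ and $l\ge2$. Suppose that singular points of the fibers with $t\ne0$ accumulate at the origin. Choose an arc of such points. Along the arc,
$$\prod_{j\ne i}z_j=t\,\partial_{z_i}F,\qquad\partial_yF=0,\qquad F=-t\,\partial_tF,$$
where the last identity comes from differentiating the equation of $\cX$. In particular, $\ord F\ge\ord t$ and the origin lies in $Z$.

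Since $Z$ is smooth on every wall $z_i=z_j=0$ and $\partial_yF(0)=0$, there are at least three indices $i$ with $\partial_{z_i}F(0)\ne0$. For each of them, $F=z_i\partial_{z_i}F$ along the arc, so $\ord z_i\ge\ord t$. For such an $i$, the first identity then gives $2\ord t\le\ord t$, a contradiction.
\end{proof}

Suppose that $\cT^1_X$ is globally generated and that $E\in|\omega_X^{-N}|$ meets all strata transversely. By generic smoothness, a general $s$ is transverse to the strata of $X$ and of $E$. The same proof then gives a smoothing. This is the extension of \cite[Theorem~1.1]{FFR} stated in the introduction.

\section{Two Obstructed Sections}

\subsection{A Sch\"on Section in Dimension Four}
We prove Theorem~\ref{thm-sharp}(1). Let $\VV\subset\Af^6$ be the cycle of six coordinate planes, defined by $z_{i-1}z_{i+1}=z_iz_{i+3}=0$ with indices modulo $6$. It is the space $X_\sigma$ for the standard hexagon.

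Consider the toric $\PP^7$-bundle over $\PP^2$ with homogeneous coordinates $x,y,w$ of degree $(1,0)$, coordinates $z_1,\dots,z_6,u$ of degree $(0,1)$, and $v$ of degree $(-1,1)$. Let $X$ be defined by $xy=0$ and the equations of $\VV$. It is a toroidal crossing fourfold, locally isomorphic to its open subset
$$V=\{v=w=1\}=\VV\times\{xy=0\}\times\Af^1_u.$$
By adjunction, $\omega_X^{-1}=\cO(0,2)$, which is globally generated.

Put $a=(1,0,1,0,1,0)$ and $b=(1,0,0,1,0,0)$. Define $s$ along the walls by the equations
$$z_{i-1}z_{i+1}=tg_iz_i,\qquad xy=tw^2,\qquad\text{where }g_i=u+(a_ix+b_iy)v.$$
For the two hexagonal faces, \eqref{eq-GS} says that $g_1g_2=g_4g_5$ and $g_2g_3=g_5g_6$. These hold on $y=0$, where $g_i=g_{i+2}$, and on $x=0$, where $g_i=g_{i+3}$. For the square faces, \eqref{eq-GS} says that the functions on opposite walls agree on $x=y=0$, which is clear. Since $\partial g_i/\partial u=1$, the section is sch\"on.

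We show that the completion of $V$ at the origin has no deformation over $A_3$ that induces $s$. By \cite[\S4]{AC}, we have $\cT^1_\VV=\bigoplus_iz_i\CC[z_i]$, where the $i$th summand perturbs the equation $z_{i-1}z_{i+1}=0$. By the K\"unneth formula, a section of $\cT^1_V$ is determined at the generic points of the walls. Such a deformation would therefore satisfy
$$z_{i-1}z_{i+1}\equiv tg_iz_i,\qquad z_iz_{i+3}\equiv0,\qquad xy\equiv t\pmod{t^2}$$
in suitable coordinates.

Divide by the regular sequence $u,\,x-y$. The quotient is flat over $A_3$, and $x^2=t\cdot(\text{unit})$ holds in it. So it is a flat deformation of the completion of $\VV$ over $\CC[x]/(x^8)$. With $c=a+b=(2,0,1,1,1,0)$, it satisfies
$$z_{i-1}z_{i+1}=x^3(c_iz_i+xh_i),\qquad z_2z_5=x^4h$$
for some functions $h_i$ and $h$. In particular, it is the trivial deformation modulo $x^3$.

Expand $z_3(z_2z_5)=z_2(z_3z_5)$ and $z_1(z_2z_5)=z_2(z_5z_1)$. By flatness, we may divide by $x^4$. This gives
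$$z_3h-z_2h_4\equiv x^2c_3c_4z_3,\qquad z_1h-z_2h_6\equiv x^2c_6c_1z_1\pmod{x^3}.$$
Compare the coefficients of $z_3$ in the first congruence and of $z_1$ in the second. We get $h|_{z=0}\equiv x^2c_3c_4$ and $h|_{z=0}\equiv x^2c_6c_1$ modulo $x^3$. But $c_3c_4=1$ and $c_6c_1=0$, a contradiction.

Finally, take the double cover of $X$ branched along a general member of $|\omega_X^{-2}|$. It has trivial dualizing sheaf, and $s$ pulls back to a sch\"on section. The cover is \'etale over the origin of $V$, so this section is not deformable.\qed

\subsection{A Non-Reduced Section in Dimension Three}
We prove Theorem~\ref{thm-sharp}(2). Let $T$ be the toric $\PP^3$-bundle over $\PP^1$ with homogeneous coordinates $x,x_0$ of degree $(1,0)$ and fiber coordinates $w,u,y,z$ of degrees $(0,1)$, $(-1,1)$, $(-1,1)$, $(-2,1)$. Let $X=\{xyz=0\}$. Then $\omega_X^{-1}=\cO(0,2)$ is globally generated and $\cT^1_X=\cO(-2,2)|_{X_\sing}$. Put
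$$s=u^2+wz+wy/x_0 .$$
This is regular on $X_\sing$, because $y$ vanishes identically on $X_\sing$ near $x_0=0$. Its zero scheme consists of a smooth conic in each of the planes $x=y=0$ and $x=z=0$, and of the double curve $u^2=0$ in the surface $y=z=0$. It contains no stratum.

Let $\cT_T$ be the tangent bundle of $T$. The Euler sequence resolves $\cT_T(-X)$ by line bundles of fiber degree $-1$ or $-2$, so this sheaf has no cohomology. Hence every infinitesimal deformation of $X$ is a hypersurface in a deformation of $T$. The Euler sequence also shows that $H^1(T,\cT_T)$ is spanned by $\frac{w}{xx_0}\partial_z$. So a deformation of $T$ over $A_2$ is obtained by gluing $\{x_0\ne0\}$ and $\{x\neq0\}$ via
$$z=z'-\frac{\epsilon w}{xx_0},\qquad\epsilon\in tA_2 .$$
The line bundle $\cO(-2,2)$ extends uniquely.

A deformation of $X$ over $A_2$ is thus given by a quadratic form $F$ in $w,u,y,z$ with $F\equiv xyz$ modulo $t$. Its coefficients are regular on $x_0\ne0$, and they become regular on $x\ne0$ after the substitution. Let $\alpha,\beta,\gamma,\mu,\nu$ be the coefficients of $z^2$, $wz$, $w^2$, $yz$, $wy$. After the substitution, the coefficients of $wz'$, $wy$, $w^2$ are
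$$\beta-\frac{2\epsilon\alpha}{xx_0},\qquad\nu-\frac{\epsilon\mu}{xx_0},\qquad\gamma-\frac{\epsilon\beta}{xx_0}+\frac{\epsilon^2\alpha}{(xx_0)^2}.$$
They have degrees $0$, $-1$, $-2$ in $x,x_0$.

Write $\epsilon\equiv\epsilon_1t$ modulo $t^2$. Regularity of the first two coefficients forces $\beta\equiv\beta_1t$ with $\beta_1\in\CC$, and $\nu\equiv\epsilon_1t/x_0$, modulo $t^2$. The third coefficient equals $\gamma-\epsilon_1\beta_1t^2/(xx_0)$. Since $1/(xx_0)$ generates $H^1(\PP^1,\cO(-2))$, we get $\epsilon_1\beta_1=0$.

The class of the deformation is the restriction of $(xyz-F)/t$ to $X_\sing$. On the two planes in $x=0$, its coefficients of $wz$ and $wy/x_0$ are $-\beta_1$ and $-\epsilon_1$. One of them vanishes, so the class is not $s$.\qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem{Alt} K.~Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. 128 (1997).
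\bibitem{AC} K.~Altmann and J.~A.~Christophersen, \emph{Deforming Stanley--Reisner schemes}, Math. Ann. 348 (2010).
\bibitem{CLM} K.~Chan, N.~C.~Leung and Z.~N.~Ma, \emph{Geometry of the Maurer--Cartan equation near degenerate Calabi--Yau varieties}, J. Differential Geom. 125 (2023).
\bibitem{CGR} A.~Corti, T.~Graefnitz and H.~Ruddat, \emph{Singular log structures and log crepant log resolutions I}, arXiv:2503.11610.
\bibitem{Cox} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).
\bibitem{DB} Ph.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).
\bibitem{DJ} Ph.~Du Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris 279 (1974).
\bibitem{Fel} S.~Felten, \emph{Global logarithmic deformation theory}, Lecture Notes in Math. 2373, Springer, 2025.
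\bibitem{FFR} S.~Felten, M.~Filip and H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi 9 (2021), e7.
\bibitem{FP} S.~Felten and A.~Petracci, \emph{The logarithmic Bogomolov--Tian--Todorov theorem}, Bull. Lond. Math. Soc. 54 (2022).
\bibitem{FZ} S.~Felten and M.~Zach, \emph{Log Hodge--de Rham degeneration beyond the toroidal case}, arXiv:2611.19580.
\bibitem{Fri} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).
\bibitem{FL} R.~Friedman and R.~Laza, \emph{Higher Du Bois and higher rational singularities}, Duke Math. J. 173 (2024).
\bibitem{Fuj1} O.~Fujino, \emph{Log canonical inversion of adjunction}, arXiv:2308.03498.
\bibitem{Fuj2} O.~Fujino, \emph{Cone and contraction theorem for projective morphisms between complex analytic spaces}, arXiv:2209.06382.
\bibitem{GS1} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006).
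\bibitem{GS2} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).
\bibitem{GS3} M.~Gross and B.~Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011).
\bibitem{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.
\bibitem{Iac} D.~Iacono, \emph{Deformations and obstructions of pairs $(X,D)$}, Int. Math. Res. Not. (2015).
\bibitem{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem{KN} Y.~Kawamata and Y.~Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994).
\bibitem{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).
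\bibitem{KS} S.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. 70 (2016).
\bibitem{Man} M.~Manetti, \emph{Cohomological constraint on deformations of compact K\"ahler manifolds}, Adv. Math. 186 (2004).
\bibitem{Ols1} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).
\bibitem{Ols2} M.~Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. 333 (2005).
\bibitem{Pri} J.~P.~Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. 238 (2013).
\bibitem{Rud} H.~Ruddat, \emph{Log Hodge groups on a toric Calabi--Yau degeneration}, Contemp. Math. 527 (2010).
\bibitem{RS} H.~Ruddat and B.~Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, Publ. Math. IH\'ES 132 (2020).
\bibitem{Sai1} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
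\bibitem{Sai2} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem{San} T.~Sano, \emph{Unobstructedness of deformations of weak Fano manifolds}, Int. Math. Res. Not. (2014).
\bibitem{Sat} M.~Satriano, \emph{Canonical Artin stacks over log smooth schemes}, Math. Z. 274 (2013).
\bibitem{SS} S.~Schr\"oer and B.~Siebert, \emph{Toroidal crossings and logarithmic structures}, Adv. Math. 202 (2006).
\bibitem{Tub1} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.
\bibitem{Tub2} S.~Tubach, \emph{Mixed Hodge modules on stacks}, arXiv:2407.02256.
\bibitem{Tzi} N.~Tziolas, \emph{Smoothings of Fano varieties with normal crossing singularities}, Proc. Edinb. Math. Soc. 58 (2015).
\end{thebibliography}
}

\end{document}
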